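\documentclass[oneside,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newcommand{\mg}{\mathfrak g}
\newcommand{\mh}{\mathfrak h}
\newcommand{\mk}{\mathfrak k}
\newcommand{\ml}{\mathfrak l}
\newcommand{\mn}{\mathfrak n}
\newcommand{\ma}{\mathfrak a}
\newcommand{\mc}{\mathfrak c}
\newcommand{\mmu}{\mathfrak u}
\newcommand{\mmp}{\mathfrak p}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\co}{\mathfrak{co}}
\newcommand{\msl}{\mathfrak{sl}}
\newcommand{\msim}{\mathfrak{sim}}
\newcommand{\R}{\mathbb R}
\newcommand{\Hy}{\mathbb H}
\newcommand{\Sp}{\mathbb S}
\newcommand{\CY}{\mathcal Y}
\newcommand{\bs}{\backslash}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\diag}{diag}
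\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Iso}{Iso}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lm}[teo]{Lemma}
\newtheorem{defi}[teo]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[teo]{Example}
\newtheorem{remark}[teo]{Remark}

\title[Conformal product Lie algebras and homogeneous spaces]{The structure of conformal product Lie algebras and homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A conformal product structure is an orthogonal splitting of the tangent bundle which is parallel for a Weyl connection. Del Barco and Moroianu proved that a unimodular Lie algebra with such a splitting, with closed non-zero Lee form and a flat summand, is a semidirect product defined by a conformal representation. We drop unimodularity, closedness and flatness, and classify the invariant conformal product structures on all Lie algebras and all simply connected Riemannian homogeneous spaces. Two further families appear, one flat and one non-closed. We then drop invariance. We determine the simply connected homogeneous spaces which carry a conformal product structure on some open set, and we prove that on a compact locally homogeneous manifold of dimension $n\ge3$ the Weyl connection of every conformal product structure is locally homogeneous, unless the universal cover is $\R\times\Sp^{n-1}$.
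\end{abstract}

\maketitle

\section{Introduction}

A conformal product structure on a Riemannian manifold $(M,g)$ is an orthogonal splitting $TM=T_1\oplus T_2$ into non-zero distributions which are parallel for a Weyl connection. This notion is due to Belgun and Moroianu \cite{BM11}. The connection is determined by the splitting and is encoded by a 1-form $\theta$, its Lee form.

When $M$ is compact and $\theta$ is closed but not exact, one speaks of a locally conformally product (LCP) structure. The first non-flat example was found by Matveev and Nikolayevsky \cite{MN15}, and Kourganoff \cite{Ko19} showed that there is always a parallel distribution on which the connection is flat. Non-closed structures have been studied under additional assumptions on the metric. Moroianu and Pilca \cite{MP1,MP2} considered compact K\"ahler manifolds and compact reducible manifolds, and Jiang \cite{Ji26} considered compact manifolds of constant curvature and certain locally symmetric spaces.

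Left-invariant LCP structures were described by Andrada, del Barco and Moroianu \cite{AdBM24} on solvable groups, and by del Barco and Moroianu in general. The main result of the latter \cite[Thm.~4.2 and Cor.~4.10]{dBM} reads: {\em Let $\theta\neq0$ be a closed $1$-form on a unimodular metric Lie algebra $\mg$, and let $0\ne\mmu\subsetneq\mg$ be parallel and flat for the corresponding Weyl connection. Then $\mmu$ is an abelian ideal and $\mg=\mmu^\perp\ltimes\mmu$, where $\mmu^\perp$ acts by a conformal representation.} Unimodularity may be replaced by the condition $\theta|_\mmu=0$, in which case the structure is called {\em adapted}. This description is used in the later works \cite{FM,dBM2}.

The statement involves five assumptions: the Lie algebra is unimodular, the Lee form is closed, one summand is flat, the manifold is a group, and the structure is invariant. The purpose of this paper is to remove them.

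In Theorem \ref{teo:hom} we classify the invariant conformal product structures on simply connected Riemannian homogeneous spaces. Apart from Riemannian products there are three types. The {\em Euclidean} type consists of warped products with fibre $\R^q$ and corresponds to the semidirect products above. In the {\em flat} type, the Weyl connection is flat. In the {\em spherical} type the Lee form is not closed, and the manifold is a twisted product whose fibre is a sphere, on which the group acts by all M\"obius transformations. Theorem \ref{teo:lie} is the resulting classification for Lie algebras. It shows that every non-adapted LCP structure has flat Weyl connection, and that a Lie algebra carries a non-closed structure exactly when it has $\msl(2,\R)$ or $\so(4,1)$ as a quotient.

In Section \ref{sec:noninv} only the metric is assumed to be homogeneous. Theorem \ref{teo:local} states that {\em if some open subset of a simply connected homogeneous space of non-constant curvature carries a conformal product structure, then the whole space carries one which is invariant under the connected isometry group.} This gives the list of all such spaces. The local structures themselves may depend on arbitrary functions, and we do not list them individually. However, a non-closed one whose summands have rank at least two is always invariant (Proposition \ref{pro:rigid}).

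The last section returns to compact quotients. By Theorem \ref{teo:compact}, {\em on a compact locally homogeneous manifold of dimension $n\geq3$ not covered by $\R\times\Sp^{n-1}$, the Lee form of every conformal product structure is zero, or is the Lee form of an invariant structure of Euclidean or spherical type.} The exception is necessary. In particular, a non-flat LCP structure in the conformal class of a left-invariant metric on a compact quotient of a Lie group is automatically left-invariant, so it is one of those described in \cite{dBM}.

Let us mention the closest earlier results in these directions. Nikolayevsky \cite{Ni15} classified the homogeneous spaces containing a totally geodesic hypersurface. His warped and twisted products are the Euclidean type and the case $q=1$ of the spherical type, and Lemma \ref{lm:span} adapts his idea of taking the span of all translates of the normal direction. In dimension three, Theorem \ref{teo:local} is closely related to the classification of umbilical surfaces by Manzano and Souam \cite{MS15}. The exact case of Theorem \ref{teo:compact} is due to Flamencourt and Moroianu \cite{FM}, and the case of non-zero constant curvature to Jiang \cite{Ji26}. Homogeneous structures whose closed Lee form spans a parallel line were treated by Carmona Jim\'enez \cite{CJ25}.

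\section{Preliminaries}

Let $(M,g)$ be a Riemannian manifold of dimension $n$ with Levi-Civita connection $\nabla$. We also write $\ip{\cdot}{\cdot}$ for $g$. The Weyl connection with Lee form $\theta$ is
\[
\nabla^\theta_XY=\nabla_XY+\theta(X)Y+\theta(Y)X-\ip XY\theta^\sharp .
\]
If $\theta=df$, it is the Levi-Civita connection of $e^{2f}g$.

\begin{defi}
A {\em conformal product structure} $(T_1,T_2,\theta)$ is a $\nabla^\theta$-parallel orthogonal splitting $TM=T_1\oplus T_2$, with ranks $n_1,n_2\geq1$. It is {\em closed} if $d\theta=0$.
\end{defi}

The splitting is parallel if and only if
\begin{equation}\label{eq:cp}
\ip{\nabla_XY}{Z}=\ip XY\theta(Z)-\ip XZ\theta(Y)
\end{equation}
for all $X\in TM$ and all sections $Y$ of $T_1$ and $Z$ of $T_2$. This says that both distributions are integrable with totally umbilical leaves, and it determines $\theta$. Locally, $M=M_1\times M_2$ and $g$ is obtained by multiplying metrics on the factors by functions $e^{2f_1}$, $e^{2f_2}$ on $M$ \cite[Prop.~2.3]{MP1}. Then $\theta=-d_2f_1-d_1f_2$, where $d_i$ is the differential along $M_i$. In particular, {\em $d\theta$ vanishes on $T_1\times T_1$ and on $T_2\times T_2$.} If $T_1$ is spanned by a unit vector field $\nu$, the existence of $\theta$ satisfying \eqref{eq:cp} is equivalent to
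\begin{equation}\label{eq:nu}
\nabla_X\nu=\lambda X\qquad\forall X\perp\nu,
\end{equation}
for some function $\lambda$, and then $\lambda=-\theta(\nu)$.

From now on $M=G/K$ is simply connected, and $G$ is a connected, simply connected Lie group acting almost effectively by isometries. Then $K$ is connected, its Lie algebra $\mk$ contains no non-zero ideal of $\mg$, and $\Ad(K)$ preserves an inner product on $\mg$. We denote the base point by $o$ and put $T:=T_oM=\mg/\mk$. An invariant 1-form is viewed as an element of $\mg^*$ vanishing on $\mk$; it is closed if and only if it vanishes on $[\mg,\mg]$.

\begin{pro}\label{pro:alg}
Let $T=T_1\oplus T_2$ be a $K$-invariant orthogonal splitting, $\mh_i\subset\mg$ the preimage of $T_i$, and $\theta$ an invariant $1$-form. These data define a conformal product structure if and only if $\mh_1,\mh_2$ are subalgebras and, for $\{i,j\}=\{1,2\}$, every $x\in\mh_i$ acts on $\mg/\mh_i\simeq T_j$ by an element of $\theta(x)\Id+\so(T_j)$.
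\end{pro}
\begin{proof}
Equation \eqref{eq:cp} amounts to the integrability of both distributions, together with $(\mathcal L_Zg)(Y,Y)=-2\theta(Z)|Y|^2$ for sections $Y,Z$ of different summands. Pull this back to $G$ and evaluate on left-invariant vector fields.
\end{proof}

For Lie groups this is the criterion of \cite[Prop.~3.2]{AdBM24}. Note that $\mh_1+\mh_2=\mg$ and $\mh_1\cap\mh_2=\mk$.

For $x\in\mg$ and $t\in\R$, let $\mg_t(x)$ be the sum of the generalized eigenspaces of $\ad_x$ for the eigenvalues with real part $t$. This is a grading of $\mg$, compatible with homomorphisms and inherited by all $\ad_x$-invariant subspaces.

We write $\co(q)=\R\Id\oplus\so(q)$. The algebra of M\"obius vector fields on $\Sp^q=\partial\Hy^{q+1}$ is simple for all $q\ge1$, and is graded:
\[
\so(q+1,1)=\R^q\oplus\co(q)\oplus(\R^q)^*.
\]
It contains the stabilizer $\mmp=\co(q)\oplus(\R^q)^*$ of a point and the similarity algebra $\msim(q)=\co(q)\ltimes\R^q$. Let $\chi$ be the character of $\msim(q)$ with $\chi(\Id)=1$. The eigenvalues of $\ad_x$, for $x\in\msim(q)$, have real part $\chi(x)$ on $\R^q$ and real part $0$ on $\msim(q)/\R^q$.

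We will use the elementary fact that an open orbit of a group of isometries of a connected manifold is the whole manifold, as well as the following result.

\begin{teo}[\cite{Ta75,AK78}]\label{teo:tak}
A simply connected, conformally flat homogeneous space of dimension $n\geq3$ is homothetic to $\R^n$, $\Sp^n$, $\Hy^n$, $\R\times\Sp^{n-1}$, $\R\times\Hy^{n-1}$, or $\Sp^k\times\Hy^{n-k}$ with $2\le k\le n-2$.
\end{teo}

\section{Invariant conformal product structures}

An invariant structure with $\theta=0$ is a Riemannian product. We begin with three constructions for which $\theta\ne0$.

\begin{ex}[Euclidean type]\label{ex:E}
Let $N$ be a simply connected Riemannian manifold, homogeneous under a simply connected group $H$, with an invariant closed 1-form $df\neq0$. Let $\xi\in\mh^*$ be the corresponding character and $\beta:\mh\to\so(q)$ any representation. Let $H$ act on $\R^q$ through $\xi\Id+\beta$. Then $H\ltimes\R^q$ acts transitively and isometrically on
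\[
M=\R^q\times N,\qquad g=e^{-2f}g_{\R^q}+g_N.
\]
The splitting $T_1=T\R^q$, $T_2=TN$ is an invariant conformal product structure with $\theta=df$, and $\nabla^\theta$ is flat on $T_1$.
\end{ex}

\begin{ex}[Spherical type]\label{ex:S}
Let $N=G/H$ be a simply connected Riemannian homogeneous space and $\pi:\mg\to\so(q+1,1)$ a surjective homomorphism. Assume that $\pi(\mh)$ fixes a point of $\Hy^{q+1}$ and is transitive on $\Sp^q$. There is then an equivariant map $\psi:N\to\Hy^{q+1}$. For $p\in\Hy^{q+1}$, let $\sigma_p$ be the round metric of radius one on $\Sp^q$ preserved by the stabilizer of $p$. We lift it to the universal cover $\tilde\Sp^q$, which differs from $\Sp^q$ only for $q=1$. For $r>0$, the diagonal action of $G$ on
\[
M=\tilde\Sp^q\times N,\qquad g_{(s,y)}=r^2\sigma_{\psi(y)}+g_N,
\]
is transitive and isometric. The metrics $\sigma_p$ are conformal to each other, so $T_1=T\tilde\Sp^q$, $T_2=TN$ is an invariant conformal product structure, with $\theta|_{T_1}=0$. By Proposition \ref{pro:alg}, $\theta$ is non-zero and vanishes on $\ker\pi$. Since $\so(q+1,1)$ is perfect, $\theta$ is not closed.
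\end{ex}

\begin{ex}[Flat type]\label{ex:F}
Let $0\neq U\subsetneq\R^n$ be a subspace, and $\ml\subset\co(n)$ a subalgebra which preserves $U$ and has an open orbit in $U^\perp$. Denote by $y$ the projection onto $U^\perp$. The algebra $\ml\ltimes U$ preserves the metric $g=r^2|y|^{-2}g_{\R^n}$ and is transitive on each component of $\R^n\setminus U$. Let $M$ be the universal cover of such a component. The flat connection of $\R^n$ has Lee form $\theta=d\log|y|$, so every non-trivial $\ml$-invariant orthogonal splitting of $\R^n$ is an invariant conformal product structure on $M$. We say that it has flat type if neither summand is contained in $U$. The splitting $U\oplus U^\perp$ has the same Lee form and is of Euclidean type.
\end{ex}

To show that there are no other examples, we need a lemma which is essentially classical, cf.~\cite{KN64,Al72}. We prove it since the cases $q=1,2$ are needed as well.

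\begin{lm}\label{lm:pair}
Let $\mh\subset\mg$ be a subalgebra of codimension $q\geq1$ which acts on the Euclidean space $V=\mg/\mh$ by elements of $\co(V)$, not all skew-symmetric. Then there is a homomorphism $\pi:\mg\to\so(q+1,1)$ with $\pi^{-1}(\mmp)=\mh$, inducing an isometry $V\to\R^q$, such that either $\pi$ is onto or $\R^q\subset\pi(\mg)\subset\msim(q)$.
\end{lm}
\begin{proof}
After passing to a quotient we may assume that $\mh$ contains no non-zero ideal of $\mg$. Put $\mg^{-1}=\mg$, $\mg^0=\mh$ and $\mg^{i+1}=\{x\in\mg^i:[x,\mg]\subset\mg^i\}$ for $i\ge0$. The intersection of these spaces is an ideal, hence zero. Iterated brackets embed the $\mh$-module $\mg^i/\mg^{i+1}$ into $S^{i+1}V^*\otimes V$.

Choose $e\in\mh$ acting on $V$ by an element of $-\Id+\so(V)$. Its eigenvalues on $\mg^i/\mg^{i+1}$ have real part $i$. Writing $\mg_i=\mg_i(e)$, we get $\mg^i=\bigoplus_{j\geq i}\mg_j$. Thus $\mg$ is a graded algebra of polynomial vector fields on $V\simeq\mg_{-1}$, which contains the constant fields and whose linear fields lie in $\co(V)$. Being stable under differentiation, it consists of conformal fields.

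For $q\geq3$, Liouville's theorem gives $\mg\subset\so(q+1,1)$. For $q\le2$, the elements of $\mg_i$ are multiples of $z^{i+1}\partial_z$, with $z$ real or complex. If the top degree $d$ were at least $2$, then $[\mg_d,[\mg_{-1},\mg_d]]$ would be non-zero of degree $2d-1>d$. So $\mg\subset\so(q+1,1)$ in all cases.

If $\mg_1=0$, then $\R^q\subset\mg\subset\msim(q)$. If $0\neq a\in\mg_1$, then $[a,V]$ is spanned by $\Id$ and the elements $a\wedge v$, $v\in V$, which generate $\co(V)$. Hence $\mg_0=\co(V)$, and $\mg_1=V^*$ by irreducibility.
\end{proof}

\begin{teo}\label{teo:hom}
Let $(T_1,T_2,\theta)$ be a $G$-invariant conformal product structure on $M=G/K$, with $\theta\neq0$. Up to exchanging $T_1$ and $T_2$, exactly one of the following holds:
\begin{enumerate}
\item[(E)] $\theta|_{T_1}=0$, $d\theta=0$, and the structure is of Euclidean type, with $\mg=\mh_2\ltimes\R^{n_1}$;
\item[(S)] $\theta|_{T_1}=0$, $d\theta\neq0$, and the structure is of spherical type, with $\mh=\mh_1$;
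\item[(F)] $\theta$ is non-zero on both $T_1$ and $T_2$, and the structure is of flat type.
\end{enumerate}
\end{teo}
\begin{proof}
We may assume $\theta|_{T_2}\neq0$. Put $q=n_1$ and let $\pi$ be given by Lemma \ref{lm:pair} for the subalgebra $\mh_2$. Since $\ker\pi\subset\mh_2$,
\begin{equation}\label{eq:cap}
\pi(\mh_1)\cap\pi(\mh_2)=\pi(\mk).
\end{equation}
The action of $\mk$ on $\mg/\mh_2$ is skew-symmetric and that of $\mh_2$ is not, so $\pi(\mh_1)\neq\pi(\mg)$.

Suppose first that $\theta|_{T_1}=0$, so that $\mh_1$ acts skew-symmetrically on $\mg/\mh_1$. The kernel $\mn$ of this action is an ideal of $\mg$. Indeed, for $x\in\mn$, the class of $[[x,y],z]$ in $\mg/\mh_1$ is symmetric in $y,z\in\mg/\mh_1$, and is a skew-symmetric operator in $z$, so it vanishes. Moreover $\mn\cap\ker\pi=0$, because this is an ideal contained in $\mk$.

{\em Case 1: $\theta|_{T_1}=0$ and $\pi(\mg)\subset\msim(q)$.}
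The character $\chi\circ\pi$ agrees with $\theta$ on $\mh_2$. Assume that $\chi(\pi x)\neq0$ for some $x\in\mh_1$. The eigenvalues of $x$ on $\pi(\mg)/\pi(\mh_1)$ are imaginary, so $\R^q\subset\pi(\mh_1)$. Then \eqref{eq:cap} gives $\pi(\mh_1)=\R^q\oplus\pi(\mk)\subset\ker\chi$, a contradiction. Hence $\theta=\chi\circ\pi$ is closed.

Let $e\in\mh_2$ be a $K$-invariant lift of $\theta^\sharp/|\theta|^2$. The form $\theta$ on $\mg/\mh_1$ is $\mh_1$-invariant, hence so is its dual vector; that is, $[e,\mh_1]\subset\mh_1$. Now $\ad_e$ vanishes on $\mk$, and its eigenvalues on $\mh_1/\mk\simeq\mg/\mh_2$ have real part $1$. Therefore $\mh_1=\mk\oplus\mmu$, where $\mmu=\mh_1\cap\mg_1(e)$.

The elements of $\mmu$ shift the grading, so they act nilpotently on $\mg$. They act skew-symmetrically on $\mg/\mh_1$, whence $\mmu\subset\mn$. As $\pi$ is injective on $\mn$ and maps $\mg_1(e)$ into $\R^q$, we obtain that $\mmu=\mn\cap\pi^{-1}(\R^q)$ is an abelian ideal of $\mg$. It is complementary to $\mh_2$. Thus $G=H_2\ltimes\R^q$ and $M=\R^q\times H_2/K$. The metric $g$ is that of Example \ref{ex:E}, since both are invariant and they agree at $o$.

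{\em Case 2: $\theta|_{T_1}=0$ and $\pi$ is onto.}
The ideal $\pi(\mn)$ is proper, so it is zero, and $\mn=0$. Hence $\mh_1$ embeds in $\so(T_2)$ and acts skew-symmetrically both on itself and on $\mg/\mh_1$. The Killing form of $\mg$ is therefore negative definite on $\mh_1$, which provides an invariant complement of $\mh_1$. It follows that $\ad(\mh_1)$ preserves an inner product on $\mg$, and thus on $\pi(\mg)$. So $\pi(\mh_1)$ generates a relatively compact group, which fixes a point of $\Hy^{q+1}$. Since $\pi(\mh_1)+\mmp=\pi(\mg)$, this group has an open orbit in $\Sp^q$, so it is transitive.

Let $H_1\subset G$ be the connected subgroup with Lie algebra $\mh_1$. The natural map $M\to\tilde\Sp^q$ restricts to an equivariant local diffeomorphism $H_1/K\to\tilde\Sp^q$. This is a covering, hence a diffeomorphism. Thus $H_1o$ is the image of a continuous section of $M\to\tilde\Sp^q$, so $H_1o$ and $H_1$ are closed. The inner product of $T_2$ defines an invariant metric on $N:=G/H_1$, and $M\to\tilde\Sp^q\times N$ is an equivariant diffeomorphism. Comparing the metrics at $o$, we obtain Example \ref{ex:S}.

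{\em Case 3: $\theta|_{T_1}\neq0$.}
Write $\pi_1=\pi$, and let $\pi_2$ be given by Lemma \ref{lm:pair} for $\mh_1$. The ideal $\ker\pi_1\cap\ker\pi_2\subset\mk$ is zero.

Assume that $\pi_1$ is onto. The ideal $\pi_1(\ker\pi_2)$ lies in $\pi_1(\mh_1)$, so it is zero, and $\pi_2$ is injective. A subalgebra of $\msim(n_2)$ has no non-compact simple quotient, so $\pi_2$ is onto. Then $\mg$ is simple of real rank one, and $\mh_1,\mh_2$ are parabolic subalgebras, i.e.~stabilizers of points of $\Sp^q$. Their intersection $\mk$ contains a dilation, which is impossible. By symmetry, $\pi_2$ is not onto either.

We thus have $\mg\subset\msim(n_1)\oplus\msim(n_2)$. The characters $\chi_i=\chi\circ\pi_i$ are non-zero and vanish on $\mk$. In particular $\mg$ does not contain $\R^n=\R^{n_1}\oplus\R^{n_2}$, for otherwise $\mg=\mk\oplus\R^n$. If $\chi_1\neq\chi_2$, choose $x\in\mg$ such that $0$, $\chi_1(x)$, $\chi_2(x)$ are distinct. The space $\mg_{\chi_i(x)}(x)$ is contained in $\R^{n_i}$, and is mapped onto it by $\pi_i$. This gives $\R^n\subset\mg$, a contradiction.

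Hence $\chi_1=\chi_2=\theta$, and $\mg$ is a subalgebra of $\msim(n)$ with an open orbit. Choose $x\in\mg$ with $\theta(x)=1$, and take its unique zero in $\R^n$ as origin. Then $\mg=\ml\ltimes U$, with $\ml=\mg_0(x)\subset\co(n)$ and $U=\mg_1(x)\subsetneq\R^n$. Moreover $U\ne0$, since $\pi_i(U)=\R^{n_i}$. The equivariant map from $M$ to the open orbit is a conformal covering which sends $T_i$ to $\R^{n_i}$. This is Example \ref{ex:F}.
\end{proof}

\section{Conformal product Lie algebras}

We now take $K$ trivial. A {\em conformal product structure} on a Lie algebra $\mg$ is a triple $(g,\theta,\mmu)$, where $g$ is an inner product, $0\neq\theta\in\mg^*$, and $0\neq\mmu\subsetneq\mg$ is preserved by all the operators $\nabla^\theta_x$. The proper LCP structures of \cite{dBM} are those for which $\theta$ is closed and $\nabla^\theta$ is flat on $\mmu$. The spherical and flat types take the following form.

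\begin{ex}\label{ex:Slie}
Let $q\in\{1,3\}$ and let $\pi:\mg\to\so(q+1,1)$ be a surjective homomorphism. Let $\mmu\subset\mg$ be a subalgebra whose adjoint action preserves some inner product on $\mg$. Assume that $\pi$ maps $\mmu$ isomorphically onto $\so(2)$ if $q=1$, and onto a simple ideal $\su(2)$ of $\so(4)$ if $q=3$. Then $\mg=\mmu\oplus\mh$, where $\mh=\pi^{-1}(\mmp)$. Declare this sum orthogonal, and choose a bi-invariant metric on $\mmu$ and any $\mmu$-invariant metric on $\mh\simeq\mg/\mmu$. By Proposition \ref{pro:alg} we obtain a conformal product structure, with
\[
\theta|_\mmu=0,\qquad \theta(x)=\tfrac1q\tr(\ad_x|_{\mg/\mh})\quad\forall x\in\mh .
\]
\end{ex}

\begin{ex}\label{ex:Flie}
The pairs $(g,\theta)$ with $\theta\neq0$ closed and $\nabla^\theta$ flat are classified in \cite[Prop.~3.1 and Thm.~3.10]{dBM}. The Lie algebra is an orthogonal semidirect product $\mg=\mc\ltimes_\rho\R^k$, where $\mc$ is $\R$, $\R^2$ or $\su(2)\oplus\R$, the vector $\theta^\sharp$ lies in $\mc$ and is parallel for the Levi-Civita connection of $\mc$, and $\rho-\theta\Id$ is an orthogonal representation. The representation $\nabla^\theta$ of $\mg$ vanishes on $\R^k$, preserves $\mc$, and equals $\rho$ on the submodule $\R^k$. As $\nabla^\theta_x\theta^\sharp=|\theta|^2x$ for $x\in\mc$, the conformal module $\mc$ has an open orbit, so it is irreducible.

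Given a non-zero map of modules $\varphi:\mc\to\R^k$ and a submodule $\mathfrak v\subset\R^k$ orthogonal to its image, the subspace $\mmu=\mathrm{graph}(\varphi)\oplus\mathfrak v$ defines a conformal product structure.
\end{ex}

\begin{teo}\label{teo:lie}
Let $(g,\theta,\mmu)$ be a conformal product structure on an arbitrary Lie algebra $\mg$. Up to replacing $\mmu$ by $\mmu^\perp$, exactly one of the following holds:
\begin{enumerate}
\item[(E)] $\theta$ is closed, $\theta|_\mmu=0$, $\mmu$ is an abelian ideal, and $\mg=\mmu^\perp\ltimes\mmu$, with $\mmu^\perp$ acting by $\theta\Id+\beta$ for an orthogonal representation $\beta$;
\item[(S)] $\theta$ is not closed and the structure is as in Example \ref{ex:Slie};
\item[(F)] $\theta$ is non-zero on both $\mmu$ and $\mmu^\perp$, and the structure is as in Example \ref{ex:Flie}.
\end{enumerate}
\end{teo}
\begin{proof}
Apply Theorem \ref{teo:hom} with $\mh_1=\mmu$ and $\mh_2=\mmu^\perp$. Case (E) is immediate.

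In case (S), the group $H_1$ acts simply transitively and isometrically on $\tilde\Sp^q$. A sphere of dimension $q\geq2$ is a Lie group only for $q=3$. The three-dimensional transitive subalgebras of $\so(4)$ are its two simple ideals, and the round metric is bi-invariant on them. The remaining conditions of Example \ref{ex:Slie} were obtained in Case 2 of the proof of Theorem \ref{teo:hom}.

In case (F), $\nabla^\theta$ is flat, so $\mg=\mc\ltimes\R^k$ as above. Since $\theta|_\mmu\neq0$, the submodule $\mmu$ projects onto the irreducible module $\mc$. The orthogonal complement of $\mathfrak v:=\mmu\cap\R^k$ in $\mmu$ is therefore the graph of a map of modules $\varphi$, and $\varphi\neq0$ because $\theta^\sharp\notin\mmu$.
\end{proof}

\begin{cor}\label{cor:lie}
Let $\mg$ be any Lie algebra.
\begin{enumerate}
\item Every closed conformal product structure on $\mg$ has a flat summand.
\item Every proper LCP structure on $\mg$ is adapted or has flat Weyl connection.
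\item $\mg$ carries a non-closed conformal product structure if and only if it has a quotient isomorphic to $\msl(2,\R)$ or to $\so(4,1)$.
\end{enumerate}
\end{cor}
\begin{proof}
The first statement is clear. A non-adapted LCP structure is of type (F), or of type (E) with $\mmu^\perp$ as abelian ideal. In the latter case both summands are flat, which proves (2).

The condition in (3) is necessary by the theorem. Conversely, the quotient lifts to a subalgebra of $\mg$ by Levi's theorem. Inside it, take $\mmu=\so(2)$ or $\mmu=\su(2)$. The adjoint action of $\mmu$ on $\mg$ integrates to a compact group, because every representation of $\msl(2,\R)$ integrates to $\mathrm{SL}(2,\R)$. So Example \ref{ex:Slie} applies.
\end{proof}

\begin{remark}
The simply connected groups with Lie algebras $\msl(2,\R)$ and $\so(4,1)$ have co-compact lattices, so type (S) occurs on compact quotients of Lie groups. Similarly, Example \ref{ex:S} with $N=\Hy^{q+1}$ descends to the unit tangent bundle of any compact hyperbolic manifold of dimension $q+1$.
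\end{remark}

\section{Conformal product structures which are not invariant}\label{sec:noninv}

In the rest of the paper, $G$ is the universal cover of the connected isometry group $\Iso_0(M)$. Let $(T_1,T_2,\theta)$ be a conformal product structure on a connected open set $O\subset M$, with $n_1\le n_2$, and let $S$ be the involution equal to $1$ on $T_1$ and $-1$ on $T_2$. The set $\Omega=\{\gamma\in G:\gamma o\in O\}$ is open and connected. For $\gamma\in\Omega$ we denote by $T_i^\gamma$, $S^\gamma$, $\theta^\gamma$, etc.\ the values at $o$ of the pull-backs by $\gamma$. The structure is the restriction of an invariant one if and only if $S^\gamma$ is constant.

The next lemma produces an invariant structure as soon as the spaces $T_2^\gamma$, or by symmetry the spaces $T_1^\gamma$, have a common direction.

\begin{lm}\label{lm:span}
If $C:=\bigcap_{\gamma\in\Omega'}T_2^\gamma$ is non-zero for some non-empty open set $\Omega'\subset\Omega$, then $M$ carries an invariant conformal product structure. If $\Omega'=G$, one such structure is given by $V:=C^\perp$ and $C$, and its Lee form $\eta$ agrees with $\theta^\gamma$ on $T_1^\gamma\oplus C$ for every $\gamma$.
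\end{lm}
\begin{proof}
If $\Omega'=G$, then $C$ is $K$-invariant. Otherwise, shrink $\Omega'$ to a connected open set for which $\dim C$ is maximal. Further shrinking does not change $C$, and $T_2^{\gamma k}=k^{-1}T_2^\gamma$. So $C$ is preserved by a neighbourhood of the identity in $K$, hence by $K$.

Thus $C$ and $V=\sum_{\gamma\in\Omega'} T_1^\gamma$ extend to invariant distributions, and $C\subset\gamma^*T_2$ near $o$ for every $\gamma\in\Omega'$. The expression $\mathcal A(X,Y,Z)=\ip{\nabla_XY}Z$, for $Y$ in $V$ and $Z$ in $C$, is tensorial. At $o$, \eqref{eq:cp} gives
\[
\mathcal A(X,Y,Z)=\ip XY\theta^\gamma(Z)-\ip XZ\theta^\gamma(Y),\qquad\forall\, Y\in T_1^\gamma .
\]
Taking $X\in C$, we see that the forms $\theta^\gamma|_{T_1^\gamma}$ are the restrictions of a single linear form $\eta$ on $V$, and that $\mathcal A(X,Y,Z)=-\ip XZ\eta(Y)$. Taking $X\in V$, we see that $T_1^\gamma$ lies in an eigenspace, with eigenvalue $\theta^\gamma(Z)$, of the endomorphism of $V$ defined by $\mathcal A(\cdot,\cdot,Z)$. This eigenvalue is continuous in $\gamma$, so it is a constant $\eta(Z)$, and the endomorphism is $\eta(Z)\Id$. Hence $(V,C,\eta)$ satisfies \eqref{eq:cp}.
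\end{proof}

We will find the common direction from the conformal curvature. Let $\mathcal G$ be a closed subgroup of $\mathrm O(T)$. A {\em block} of $\mathcal G$ is a subspace $V$ of dimension at least $2$ which is maximal for the property $\mathrm O(V)\subset\mathcal G$, where $\mathrm O(V)$ acts trivially on $V^\perp$. A {\em root} is a unit vector $v$ such that the reflection in $v^\perp$ lies in $\mathcal G$.

\begin{lm}\label{lm:block}
Distinct blocks are orthogonal, and every connected set of roots with more than one element is contained in a block.
\end{lm}
\begin{proof}
If the angle between two roots is an irrational multiple of $\pi$, all unit vectors of their plane are roots. Let $V$ be a block and $v$ a root not in $V\cup V^\perp$. The previous remark applies to $v$ and a dense set of unit vectors of $V$. So all unit vectors of $V+\R v$ are roots, contradicting maximality. Thus every root lies in $V\cup V^\perp$, which gives the first claim. A connected set of roots with more than one element contains a pair as above, so it meets a block $V$, and is then contained in $V$.
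\end{proof}

For bilinear forms $P,Q$ we put
\begin{multline*}
(P\odot Q)(a,b,c,d)=P(a,c)Q(b,d)+Q(a,c)P(b,d)\\-P(b,c)Q(a,d)-Q(b,c)P(a,d).
\end{multline*}
The curvature of $\nabla^\theta$, viewed as a 4-tensor, is $R^g+Q_0\odot g+d\theta\otimes g$, where $Q_0=\nabla\theta-\theta\otimes\theta+\frac12|\theta|^2g$. It preserves $T_1$ and $T_2$. Consequently, if $n\geq4$, the Weyl tensor $W$ satisfies at each point
\begin{equation}\label{eq:W}
W(a,b,y_1,y_2)=(Q\odot g)(a,b,y_1,y_2),\qquad\forall\,y_1\in T_1,\ y_2\in T_2,
\end{equation}
for all $a,b$, where $Q$ is a bilinear form with $Q(a,b)-Q(b,a)=-d\theta(a,b)$. See \cite{Le26} for more on the relation between $W$ and $d\theta$.

From now on $W$ denotes the Weyl tensor at $o$, which satisfies \eqref{eq:W} for each splitting $T_1^\gamma\oplus T_2^\gamma$. The derivative of $S^\gamma$ along a curve in $\Omega$ can be written $[\phi,S^\gamma]$, for a unique $\phi\in\so(T)$ exchanging $T_1^\gamma$ and $T_2^\gamma$. We call such a $\phi$ a {\em variation} at $\gamma$.

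\begin{pro}\label{pro:rigid}
If $n_1\geq2$ and $d\theta$ is not identically zero on $O$, then the structure is the restriction of an invariant one.
\end{pro}
\begin{proof}
Let $z\in T_1^\gamma\otimes\mathbb C$ and $w\in T_2^\gamma\otimes\mathbb C$ be isotropic. By \eqref{eq:W}, $W(z,w,z,w)=0$. Differentiating along a variation $\phi$ and using \eqref{eq:W} again, we get
\[
0=W(\phi z,w,z,w)+W(z,\phi w,z,w)=\ip{\phi z}w\,\big(Q(z,w)-Q(w,z)\big).
\]
Hence, with $F:=(d\theta)^\gamma$,
\begin{equation}\label{eq:prod}
\ip{\phi z}w\,F(z,w)=0 .
\end{equation}

Assume $n_2\geq3$. The variety of pairs $(z,w)$ is irreducible or has two conjugate components, so one of the real forms $\ip{\phi\,\cdot}{\cdot}$ and $F$ vanishes on all of it. Thus $\phi=0$ or $F=0$. So $S^\gamma$ is locally constant on the open set where $(d\theta)^\gamma\neq0$. Then $\theta^\gamma$ and $(d\theta)^\gamma$ are locally constant there too, so this set is closed in $\Omega$. It is therefore equal to $\Omega$, and $S^\gamma$ is constant.

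Assume now $n_1=n_2=2$. Write $\so(T)=\Lambda^+\oplus\Lambda^-$, and let $J_\pm\in\Lambda^\pm$ be the complex structures, defined up to sign, which preserve $T_1$ and $T_2$. They are $\nabla^\theta$-parallel, and $\phi$ and $F$ are orthogonal to both. Applied to $(z,w)$ and $(z,\bar w)$, equation \eqref{eq:prod} says that for each sign one of $\phi^\pm$, $F^\pm$ vanishes. Choose the orientation so that $F^-\ne0$ for some $\gamma$. Then $J_-^\gamma$ is locally constant where $F^-\neq0$. The fundamental form $\omega$ of $J_-$ determines $\theta$ through $d\omega=-2\theta\wedge\omega$. As before, it follows that $J_-$ and $\theta$ extend to invariant tensors on $M$.

Suppose that $J_+^\gamma$ is not constant. The same argument shows that $F^+=0$, so $F$ is non-degenerate. The algebra $\mk$ fixes the independent elements $J_-$ and $F$ of $\Lambda^-$, so $\mk\subset\Lambda^+$. It also fixes $\theta\neq0$, so $\mk=0$ and $M=G$. The pull-backs of $J_+$ give two independent parallel sections of $\Lambda^+$ near $o$. Hence this bundle is flat, and $x\mapsto(\nabla_x^\theta)^+$ is a homomorphism $\mg\to\su(2)$. It is not onto, since otherwise $\mg\simeq\su(2)\oplus\R$ and the center would lie in the kernel of $F$. So its image commutes with a complex structure $J\in\Lambda^+$. The eigenspaces of $JJ_-$ then form a non-closed conformal product structure on $\mg$ with summands of dimension $2$. This contradicts Theorem \ref{teo:lie}.
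\end{proof}

\begin{lm}\label{lm:high}
Assume $n\geq4$ and $W\neq0$.
\begin{enumerate}
\item If $n_1=1$, then $\bigcap_{\gamma\in\Omega}T_2^\gamma\neq0$.
\item If $n_1\geq2$ and $d\theta=0$, then $\bigcap_{\gamma\in\Omega'}T_i^\gamma\neq0$ for some $i$ and some non-empty open set $\Omega'\subset\Omega$.
\end{enumerate}
\end{lm}
\begin{proof}
We may assume that $S^\gamma$ is not constant. Let $\mathcal G$ be the stabilizer of $W$ in $\mathrm O(T)$. Its blocks are proper subspaces, since no non-zero Weyl tensor is $\mathrm O(T)$-invariant.

(1) Let $\nu$ be a unit vector in $T_1^\gamma$. For $a,b,c\perp\nu$, \eqref{eq:W} gives
\[
W(a,b,\nu,c)=Q(a,\nu)\ip bc-Q(b,\nu)\ip ac .
\]
As $W$ is trace-free, $Q(a,\nu)=0$, so these components vanish and $\nu$ is a root. By Lemma \ref{lm:block} and the connectedness of $\Omega$, all the lines $T_1^\gamma$ lie in one block $V$. Then $V^\perp\subset T_2^\gamma$ for all $\gamma$.

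(2) Fix $\gamma$, write $T_i$ for $T_i^\gamma$, and let $g_i$ be the restriction of $g$ to $T_i$, extended by zero. Here $Q$ is symmetric, so $R:=W-Q\odot g$ is an algebraic curvature tensor with Weyl part $W$. It satisfies $R(\cdot,\cdot,T_1,T_2)=0$. By the Bianchi identity it is the sum of a curvature tensor on $T_1$ and one on $T_2$. So $S^\gamma\in\mathcal G$. As this holds for all $\gamma$, every variation $\phi$ satisfies $\phi\cdot W=0$.

Let $\phi\neq0$ be a variation. We claim that $\phi(T)$ lies in a block. We have $\phi\cdot R=-P\odot g$ for a symmetric form $P$. Evaluating on $a,b,c\in T_1$ and $w\in T_2$ yields
\begin{equation}\label{eq:null}
R(a,b,c,\phi w)=\ip ac P(b,w)-\ip bcP(a,w).
\end{equation}
If $\phi w=0$, then $P(\cdot,w)$ vanishes on $T_1$, because $n_1\geq2$. Otherwise, taking $c=\phi w$ shows that $P(\cdot,w)|_{T_1}$ is proportional to $\ip{\cdot}{\phi w}$. By linearity in $w$, there is a constant $k$ with $P(a,w)=k\ip a{\phi w}$. Since $\phi$ is skew-symmetric, the corresponding constant for $T_2$ is $-k$. Now \eqref{eq:null} and its analogue on $T_2$ show that
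\[
R-\tfrac k2(g_1\odot g_1-g_2\odot g_2)=R-\tfrac k2(g_1-g_2)\odot g
\]
vanishes whenever one argument lies in $\phi(T)$. This tensor is thus invariant under $\mathrm O(\phi(T))$, and so is its Weyl part $W$. The claim follows.

The variations at $\gamma$ form a vector space, and there are finitely many blocks. So they all lie in $\so(V)$ for a single block $V$. Where $S^\gamma$ has non-zero differential, this block is locally constant, since distinct blocks are orthogonal. Let $\Omega'$ be a connected open set of such points. For $\gamma\in\Omega'$, the involution $S^\gamma$ permutes the blocks and preserves $\phi(T)\subset V$, so it preserves $V$ and $V^\perp$. Its derivatives $-2S^\gamma\phi$ vanish on $V^\perp$. Hence $S^\gamma|_{V^\perp}$ is constant on $\Omega'$, and any of its eigenvectors is the required common vector.
\end{proof}

In dimension three we use instead the Cotton--York tensor $\CY$, defined in terms of the Schouten tensor $P$ by $\CY(X\times Y,Z)=(\nabla_XP)(Y,Z)-(\nabla_YP)(X,Z)$. It is symmetric and trace-free, and it vanishes exactly when $M$ is conformally flat. Choose a local oriented orthonormal eigenframe $(e_i)$ of $\CY$, with constant eigenvalues $c_i$, and write $\nabla_Xe_i=AX\times e_i$. If $e$ is a unit combination of the $e_i$ with constant coefficients and $X\perp e$, then $\ip{\nabla_Xe}{e\times X}=-\ip{AX}X$. Thus, at any given point,
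\begin{equation}\label{eq:crit}
e\ \text{satisfies \eqref{eq:nu}}\quad\Longleftrightarrow\quad\ip{AX}X=0\quad\forall X\perp e.
\end{equation}

\begin{lm}\label{lm:three}
Assume $n=3$ and $\CY\neq0$. If $\det\CY\neq0$, then $S^\gamma$ is constant. If $\det\CY=0$, then $\bigcap_{\gamma\in\Omega'}T_2^\gamma\neq0$ for some non-empty open set $\Omega'\subset\Omega$.
\end{lm}
\begin{proof}
Let $\nu$ locally span $T_1$, as in \eqref{eq:nu}. The Codazzi equation gives $P(X,\nu)=-d\lambda(X)$ for $X\perp\nu$. So $P(\cdot,\nu)$ is closed on the leaves of $T_2$, and by \eqref{eq:nu} this means that
\begin{equation}\label{eq:cy}
\CY(\nu,\nu)=0.
\end{equation}
If $\det\CY=0$, this cone is a union of two planes, and $T_1^\gamma$ stays in one of them on some open set. This proves the second claim.

Suppose that $\det\CY\neq0$ and that $S^\gamma$ is not constant. Then the lines $T_1^\gamma$ cover an arc of the smooth conic \eqref{eq:cy}. Differentiate \eqref{eq:cy} in the direction of $\tau:=\nu\times\CY\nu$, which is orthogonal to $\nu$ and to $\CY\nu$. We get
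\[
0=(\nabla_\tau\CY)(\nu,\nu)=-2\ip{A\tau}\tau .
\]
At $o$, this identity holds on an arc, hence on the whole complex conic. In the eigenframe,
\[
\tau=\big((c_3-c_2)\nu_2\nu_3,\ (c_1-c_3)\nu_1\nu_3,\ (c_2-c_1)\nu_1\nu_2\big).
\]
If $c_1=c_2$, then $\tau$ takes all directions in $e_3^\perp$. If the $c_i$ are distinct, evaluating at the points of the conic with $\nu_i=0$ gives $A_{ii}=0$. What remains of $\ip{A\tau}\tau$ is $\nu_1\nu_2\nu_3$ times a linear form, which must vanish, so $A$ is skew-symmetric. In both cases the eigenvector field $e_3$ is invariant and satisfies \eqref{eq:nu}, by \eqref{eq:crit}. Applying \eqref{eq:cy} to it gives $c_3=0$, a contradiction.
\end{proof}

\begin{teo}\label{teo:local}
A simply connected Riemannian homogeneous space $M$ of dimension $n\geq2$ carries a conformal product structure on some non-empty open set if and only if it is a round sphere, a Riemannian product, or one of the manifolds of Examples \ref{ex:E} and \ref{ex:S}. In this case, if $M$ does not have constant curvature, it carries a conformal product structure invariant under $\Iso_0(M)$.
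\end{teo}
\begin{proof}
The listed manifolds carry such structures, the sphere being locally conformal to $\R^n$. Conversely, assume that a local structure exists. If $M$ has constant curvature, which is always the case for $n=2$, it is in the list: $\Hy^n$ is Example \ref{ex:E} with $N=\R$. If $M$ is conformally flat of non-constant curvature, then by Theorem \ref{teo:tak} it is a product, whose de Rham splitting is invariant.

In all other cases an invariant structure exists, by Proposition \ref{pro:rigid} and Lemmas \ref{lm:span}, \ref{lm:high} and \ref{lm:three}. We conclude by Theorem \ref{teo:hom}, recalling that a manifold of flat type is also of Euclidean type.
\end{proof}

\begin{remark}
In particular, an irreducible symmetric space of non-constant curvature has no conformal product structure, even locally. One cannot expect all local structures to be invariant: every local foliation of $\Hy^2$ by geodesics defines one on an open subset of $\Hy^2\times N$, for any $N$.
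\end{remark}

\section{Compact quotients}

Let $\bar M=\Gamma\bs M$ be a compact locally homogeneous Riemannian manifold of dimension $n\geq3$. Its universal cover $M$ is homogeneous \cite{Si60}. We will use two known results on closed structures. If $\theta$ is a closed Lee form on $\bar M$, write its lift as $df$ and put $h=e^{2f}g$.

First, a complete metric with reducible holonomy which is conformal to a homogeneous metric is homothetic to it. This is \cite[Thm.~3.5]{FM}, which relies on \cite{TM67}.

Second, suppose that $\theta$ is not exact and $h$ has reducible holonomy. If $h$ is flat, then $(M,h)$ is isometric to $\R^n\setminus\{0\}$ \cite{Fr80}. Otherwise $(M,h)$ is a Riemannian product $\R^q\times N$, with $q\geq1$ and $N$ non-flat and irreducible \cite[Thm.~1.5]{Ko19}. The group $\Gamma$ acts by homotheties of $h$ which preserve this splitting and are not all isometries.

\begin{teo}\label{teo:compact}
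Assume that $M$ is not homothetic to $\R\times\Sp^{n-1}$, and let $(T_1,T_2,\theta)$ be the lift to $M$ of a conformal product structure on $\bar M$.
\begin{enumerate}
\item If $\theta$ is closed, then either $\theta=0$, or $\theta$ is the Lee form of an $\Iso_0(M)$-invariant structure of Euclidean type.
\item If $\theta$ is not closed, then the structure is $\Iso_0(M)$-invariant and of spherical type.
\end{enumerate}
\end{teo}
\begin{proof}
Passing to a finite cover, we may assume $\Gamma\subset\Iso_0(M)$. Its preimage in $G$ is a co-compact lattice, which we also denote by $\Gamma$.

(1) If $\theta$ is exact on $\bar M$, then $h$ is complete, so $\theta=0$ by the first result above. Assume it is not exact. If $h$ were flat, $M$ would be conformally flat and diffeomorphic to $\R^n\setminus\{0\}$, hence homothetic to $\R\times\Sp^{n-1}$ by Theorem \ref{teo:tak}. So $(M,h)=\R^q\times N$, and we may replace the given splitting by $T_1=T\R^q$, $T_2=TN$.

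The manifold $M$ is not conformally flat. Otherwise $N$ would have non-zero constant curvature, and could not admit a proper homothety. Thus the $g$-norm of $W$, or of $\CY$ if $n=3$, is a non-zero constant, and every conformal transformation of $g$ is an isometry. The translations of $\R^q$ therefore define a subalgebra $\ma\subset\mg$, normalized by $\Gamma$. Some element of $\Gamma$ contracts $\ma$, so $\ad_x$ is nilpotent for all $x\in\ma$.

We now argue as in the proof of Borel's density theorem in \cite{Fu76}. Let $\omega$ span $\Lambda^q\ma$, and consider
\[
\Phi:\Gamma\bs G\to\mathbb P(\Lambda^q\mg),\qquad\Gamma\gamma\mapsto[\Ad_{\gamma^{-1}}\omega].
\]
Let $x\in\mg$ have nilpotent $\ad_x$. For each $p$, the curve $\Phi(p\exp tx)=e^{-t\ad_x}\Phi(p)$ converges to a fixed point of $e^{t\ad_x}$ as $t\to\infty$. So $\Phi(p)$ is fixed whenever $p$ is recurrent for the flow of $x$. This flow preserves a finite volume, so recurrent points are dense, and all the points $\Phi(p)$ are fixed. By unipotence, $e^{t\ad_x}\omega=\omega$. The $q$-vector field on $M$ defined by $\omega$ has $g$-norm proportional to $e^{-qf}$. Hence $f$ is invariant under the flow of $x$.

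Applying this to all $x\in\Ad_\gamma\ma$, we find that $\theta$ vanishes on every translate of $T_1$. In other words, each $\theta^\gamma$ vanishes on $V=\sum_{\delta\in G}T_1^\delta$. In particular $C=V^\perp\neq0$. The Lee form $\eta$ given by Lemma \ref{lm:span} then vanishes on $V$ and agrees with $\theta^\gamma$ on $C$. So $\theta=\eta$, and $(V,C,\eta)$ is of Euclidean type by Theorem \ref{teo:hom}.

(2) By Theorem \ref{teo:hom} it suffices to prove invariance, and by Proposition \ref{pro:rigid} we may assume $n_1=1$. Let $\nu$ be a unit section of $T_1$, which we may suppose $\Gamma$-invariant. Assume for a contradiction that $\nu^\gamma$ is not constant. Integrating the identity
\[
\dv\big(\nabla_\nu\nu-(\dv\nu)\nu\big)=\Ric(\nu,\nu)+\tr\big((\nabla\nu)^2\big)-(\dv\nu)^2
\]
and using \eqref{eq:nu}, we obtain
\begin{equation}\label{eq:int}
\int_{\bar M}\Ric(\nu,\nu)=(n-1)(n-2)\int_{\bar M}\lambda^2 .
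\end{equation}

{\em Step 1: $M$ is not conformally flat.}
We go through the list of Theorem \ref{teo:tak}. Equation \eqref{eq:int} excludes $\Hy^n$. On $\R\times\Hy^{n-1}$ it forces $\nu$ to be tangent to $\R$. On $\R^n$ it gives $\lambda=0$, so the leaves of $T_2$ are parallel hyperplanes. In both cases $\theta=0$, contrary to our assumption.

In the remaining cases $M$ is conformal to $\Sp^n\setminus\Lambda$, where $\Lambda$ is empty or is the sphere $\partial\Hy^{n-k}$, of dimension at most $n-3$. The leaves of $T_2$ are complete and umbilical, so each is of the form $\Sigma\setminus\Lambda$ for a round hypersphere $\Sigma$. Two of these hyperspheres cannot cross, since their intersection would not fit in $\Lambda$.

Let $B_p$ be the closed ball bounded by the hypersphere through $p$, into which $\nu$ points. For $p'$ in the interior of $B_p$, exactly one of the two balls bounded by $\partial B_{p'}$ lies in $B_p$. It is $B_{p'}$ when $p'$ is close to $p$, hence for all such $p'$, because the interior of $B_p$ minus $\Lambda$ is connected. The same argument applies to the exterior, so the balls $B_p$ are nested. Their intersection is a ball or a point, and it is disjoint from $M$. It is thus a point of $\Lambda$, fixed by $\Gamma$. The gradient of the corresponding Busemann function of $\Hy^{n-k}$ descends to $\bar M$ and has non-zero constant divergence, which is absurd.

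{\em Step 2: $C:=\bigcap_{\gamma\in G}T_2^\gamma\neq0$.}
For $n\geq4$ this is Lemma \ref{lm:high}. For $n=3$, Lemma \ref{lm:three} gives $\det\CY=0$, so $\CY$ has simple spectrum and $M=G$ is a unimodular group. By \cite[\S4]{Mil76}, in a suitable left-invariant orthonormal frame $(E_i)$ we have $A=\diag(\mu_1,\mu_2,\mu_3)$ and $\Ric=2\diag(\mu_2\mu_3,\mu_1\mu_3,\mu_1\mu_2)$. By Theorem \ref{teo:local} and \eqref{eq:crit}, the quadratic form of $A$ vanishes on a plane. As $M$ is not flat, we may thus assume $\mu_1=0$ and $\mu_2\mu_3<0$. Then \eqref{eq:int} gives $\nu\perp E_1$, so $E_1\in C$.

{\em Step 3: conclusion.}
Let $(V,C,\eta)$ be the invariant structure of Lemma \ref{lm:span}. The vectors $\nu^\gamma$ span $V$, so $k:=\dim V\geq2$. Since $\eta(\nu)=\theta(\nu)=-\lambda$, we have $\nabla^\eta_X\nu=\eta(X)\nu$ for $X\perp\nu$. Hence the curvature of $\nabla^\eta$ satisfies
\begin{equation}\label{eq:Rnu}
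R^\eta_{X,Y}\nu=d\eta(X,Y)\nu,\qquad\forall\,X,Y\perp\nu .
\end{equation}
Take $X\in C$ and a unit vector $Y\in V$ orthogonal to $\nu$. The $V$-component of the Bianchi identity reads $R^\eta_{X,Y}\nu=R^\eta_{X,\nu}Y$. Taking the inner product with $Y$ gives $d\eta(X,\nu)=0$. This holds for all the $\nu^\gamma$, so $d\eta=0$.

Write now $\eta=df$, so that $e^{2f}g$ is locally a product $h_V+h_C$. By \eqref{eq:Rnu}, every $\nu^\gamma$ is a root of the stabilizer of the curvature tensor of $h_V$ at $o$. By Lemma \ref{lm:block}, this tensor is $\mathrm O(V)$-invariant. By homogeneity, $h_V$ has sectional curvature $\kappa e^{-2f}$ for a constant $\kappa$.

Suppose $\kappa=0$. If $\eta|_V\neq0$, then $h_C$ is flat too by Theorem \ref{teo:hom}, contradicting Step 1. So $\eta|_V=0$ and $\lambda=0$. The leaves of $V$ are Euclidean spaces, which $\nu^\perp$ foliates by hyperplanes, necessarily parallel. Thus $\R\nu$ is $\nabla^\eta$-parallel along $V$, as well as along $C$. This gives $\theta=\eta$, although $\theta$ is not closed.

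Suppose $\kappa\neq0$. The curvature of $h_V$ is constant along $C$, so $\eta|_C=0$. If $\eta=0$, then $\lambda=0$ and $\Ric(\nu,\nu)=(k-1)\kappa$, contradicting \eqref{eq:int}. If $\eta\neq0$, then $k=2$ by Schur's lemma. By Theorem \ref{teo:hom}, $M$ is as in Example \ref{ex:E} with $TN=V$, and $N$ is a surface with a non-zero invariant closed 1-form. Therefore
\[
g=dt^2+e^{2at}dx^2+e^{2ct}g_{\R^q},\qquad \eta=-c\,dt\ne0,
\]
for some constants $a,c$. The field $\partial_t$ descends to $\bar M$, so its constant divergence $a+qc$ is zero. It follows that $\Ric=-(a^2+qc^2)dt^2$. Now \eqref{eq:int} forces $\nu\perp\partial_t$, so the vectors $\nu^\gamma$ do not span $V$. This contradiction finishes the proof.
\end{proof}

\begin{cor}
Let $\Gamma$ be a co-compact lattice in a simply connected Lie group $L$ with a left-invariant metric $g$. Every non-flat LCP structure on $(\Gamma\bs L,[g])$ is left-invariant. It is therefore given by a semidirect product as in Theorem \ref{teo:lie}{\rm(E)}.
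\end{cor}
\begin{proof}
The splitting $\R^q\times N$ defines a closed conformal product structure on $\Gamma\bs L$. We have seen that $g$ is not conformally flat, so Theorem \ref{teo:compact} shows that $\theta$ is left-invariant. So is the distribution $T\R^q$, which is determined by the holonomy of $\nabla^\theta$. The last claim follows from Corollary \ref{cor:lie}(2) and Theorem \ref{teo:lie}.
\end{proof}

\begin{remark}
The hypotheses of Theorem \ref{teo:compact} cannot be dropped. On a surface, every line field defines a conformal product structure. For $n\geq3$, identify $\R\times\Sp^{n-1}$ with $(\R^n\setminus\{0\},|x|^{-2}g_{\R^n})$ and fix $v\in\R^n$ with $0<|v|<1$. The spheres $|x-tv|=t$, $t>0$, form an umbilical foliation which descends to $\Sp^1\times\Sp^{n-1}$. For the outer normal $\nu$ one finds $\theta(\nu)=-\ip vx/|x|$, which changes sign. The invariant 1-forms are the multiples of $d\log|x|$, which is positive on $\nu$. So $\theta$ is not invariant.
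\end{remark}

\end{document}
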